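\documentclass[nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Optimal Fermi coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
No choice of extended Fermi coordinates removes the curvature terms from the metric of a local frame. We determine how small these terms can be made. At every order $n$ we find the largest factor by which they can be reduced, relative to Fermi normal coordinates, without altering the lower orders. At the second order we compute the exact minimum of the spatial part for every curvature tensor, and of the cross part for every observer who sees no energy flux. We give the coordinates that attain these minima. The normal coordinates never minimize a nonzero spatial part.
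\end{abstract}

\maketitle

\section{Introduction}

According to the equivalence principle, special relativity holds approximately near the worldline $\C$ of any observer. The usual way to make this precise is to use the \emph{Fermi normal coordinates} of Manasse and Misner~\cite{MM}, which Ni and Zimmermann~\cite{NZ} adapted to accelerated and rotating observers. In these coordinates the metric differs from its special relativistic form by curvature terms that are quadratic in the distance to $\C$. The expansion has since been carried to higher orders~\cite{LN,Muk} and its domain of accuracy has been estimated~\cite{KO,HHK}. Fletcher and Weatherall~\cite{FW} have analysed the sense in which spacetime is approximately flat along a curve.

Normal coordinates leave $\C$ along geodesics. Synge~\cite{Synge} and Marzlin~\cite{Marzlin} pointed out that this is a convention. Delva and Angonin~\cite{DA} described the remaining freedom by introducing \emph{extended Fermi coordinates}, in which the third order of the coordinate transformation is arbitrary. They showed that the quadratic terms of $g_{0m}$ and $g_{lm}$ depend on this choice, but that no choice cancels the curvature in them. Their result is qualitative and stops at the second order. It leaves open how large an error is forced on an observer who treats the laboratory as flat, and which coordinates make this error smallest.

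Questions of this kind are classical in cartography. Milnor~\cite{Milnor} proved that normal coordinates give the map of least distortion of a spherical cap. Kloeckner~\cite{Kloeckner} extended this to balls with a lower Ricci bound in any dimension; his inequality is an equality only for constant curvature. For general curvature, Maor and Shachar~\cite{MS} showed that the least mean square strain of a small Riemannian ball is governed by a norm of the curvature, defined through a variational problem. They also observed that a cubic correction improves on normal coordinates for that criterion. We know of no work that gives the best pointwise bound for general curvature.

In this paper we measure a Taylor term of the metric by its largest value over all directions, and we obtain three results.
\begin{enumerate}
\item At any order $n\ge2$, a change of coordinates that preserves the lower orders reduces the spatial terms of the normal metric by a factor of at most $4(n-1)/(n+1)$, and the cross terms by a factor of at most $2n/(n+1)$. Both factors are attained.
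\item At the second order, we find the least size $\tau_h$ of the spatial terms for every curvature tensor. In vacuum, if $k_+$ and $-k_-$ are the extreme eigenvalues of the spatial curvature,
\be\nonumber
\tau_h=\tfrac12\left(k_++k_--\sqrt{2k_+k_-}\right).
\ee
\item If the observer sees no energy flux, the least size of the second order cross terms is the circumradius of a triangle determined by the magnetic part of the curvature.
\end{enumerate}
Section~\ref{s:all} proves the first result. Section~\ref{s:two} proves the other two and constructs the \emph{optimal Fermi coordinates}. We compare them with the normal coordinates in section~\ref{s:cmp}, and treat three spacetimes in section~\ref{s:ex}.

\section{Notations and conventions}\label{s:not}

We follow the conventions of~\cite{DA}: the signature is $(+,-,-,-)$, $c=1$, and $R^\mu{}_{\alpha\nu\beta}=\Gamma^\mu{}_{\alpha\nu,\beta}-\Gamma^\mu{}_{\alpha\beta,\nu}+\dots$ The metric, the timelike worldline $\C$ and all coordinates are smooth. We fix along $\C$ an orthonormal tetrad $e_\alpha$ with $e_0$ tangent to $\C$, allowing any acceleration and rotation. Curvature components are taken on $\C$ in this tetrad.

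Let $Y^\alpha$ be the Fermi normal coordinates of the tetrad. For other coordinates $X^\alpha$ we put $T=X^0$ and $x=(x_1,x_2,x_3)=(X^1,X^2,X^3)$, and use Euclidean vector notation for $x$. These are \emph{extended Fermi coordinates} if $Y^\alpha=X^\alpha+\Ol(|x|^3)$. This is equivalent to the definition in~\cite{DA}. We split the metric into its temporal, cross and spatial parts:
\be
\dd s^2=g_{00}\,\dd T^2+2A_m\,\dd X^m\dd T-(\delta_{lm}+h_{lm})\,\dd X^l\dd X^m .
\ee
A superscript $(n)$ denotes the Taylor term of degree $n$ in $x$ at fixed $T$. A subscript $N$ denotes the metric functions of the normal coordinates. The size of a homogeneous term is
\be\label{norms}
\|A\|=\max_{|x|=1}|A(x)|,\qquad \|h\|=\max_{|x|=|v|=1}|h(x)(v,v)| ,
\ee
where $h(x)(v,w)=h_{lm}(x)v^lw^m$. Thus $\|h^{(2)}\|$ is the least $\tau$ such that the Euclidean formula gives the squared length of every infinitesimal segment at $x$ with relative error at most $\tau|x|^2+\Ol(|x|^3)$. In the same way, $2\|A^{(2)}\|$ measures the largest second order difference between the coordinate speeds of light in opposite directions, for a freely falling nonrotating observer.

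We encode the curvature in three matrices:
\be
R_{0j0k}=E_{jk},\qquad R_{0jmk}=\varepsilon_{mkl}B_{lj},\qquad R_{ljmk}=\varepsilon_{lja}\varepsilon_{mkb}K_{ab}.
\ee
The matrices $E$ and $K$ are symmetric. The matrix $B$ is traceless, and it is symmetric exactly when the Ricci components $R_{0k}$ vanish, that is, when the observer sees no energy flux. In vacuum $K=-E$ and both are traceless. The normal metric~\cite{NZ,DA} has $g_{00}$ equal to its special relativistic value plus $E(x,x)+\Ol(|x|^3)$, and
\be\label{normal}
A_N^{(2)}(x)=\tfrac23\,x\times Bx,\qquad h_N^{(2)}(x)(v,v)=-\tfrac13K(x\times v,x\times v).
\ee
It also satisfies exactly the radial conditions (see appendix~\ref{ap:radial})
\be\label{radial}
A_N(x)\cdot x=0,\qquad h_N(x)\,x=0 .
\ee

\section{Toward optimal Fermi coordinates: bounds at all orders}\label{s:all}

\paragraph{\textbf{The coordinate freedom}}
Let $n\ge2$ and suppose that
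\be\label{transf}
Y^0=T+\psi+\Ol(|x|^{n+2}),\qquad Y^m=X^m+\xi_m+\Ol(|x|^{n+2}),
\ee
where $\psi$ and $\xi_m$ are homogeneous polynomials of degree $n+1$ in $x$, with coefficients depending on $T$. Their spatial derivatives have degree $n$, and their time derivatives have degree $n+1$. Since the metric is Minkowskian on $\C$, the tensor transformation law leaves the orders below $n$ unchanged and gives
\be\label{gauge}
g_{00}^{(n)}=g_{00,N}^{(n)},\qquad A^{(n)}=A_N^{(n)}+\nabla\psi,\qquad h^{(n)}_{lm}=h^{(n)}_{N,lm}+\partial_l\xi_m+\partial_m\xi_l .
\ee

Conversely, suppose that an extended Fermi metric agrees with the normal one along $\C$ up to order $n-1$. Then~\eqref{transf} holds. Otherwise the lowest nonzero term of $Y-X$ would have a degree between $3$ and $n$, and by~\eqref{gauge} it would satisfy $\nabla\psi=0$ and $\partial_l\xi_m+\partial_m\xi_l=0$. This is impossible, because Euclidean Killing fields have degree at most one. For $n=2$ the hypothesis holds for all extended Fermi coordinates.

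\paragraph{\textbf{Two invariants}}
In this paragraph and the next, $A$ and $h$ stand for terms of degree $n$. For constant vectors $a,b$ we form the curl of $A$ and the Saint-Venant expression of $h$:
\be\label{FS}
F(a,b)=\partial_aA\cdot b-\partial_bA\cdot a,\qquad
S(a,b)=\partial_a^2h(b,b)+\partial_b^2h(a,a)-2\partial_a\partial_bh(a,b).
\ee
The terms in $\psi$ and $\xi$ of~\eqref{gauge} cancel in both. We may therefore compute $F$ and $S$ in normal coordinates. We do so at the point $x$, with $a=x$ and $b=v$. Differentiating~\eqref{radial} once and twice along $v$ gives
\be\nonumber
\partial_vA_N\cdot x=-A_N\cdot v,\qquad \partial_vh_N(x,v)=-h_N(v,v),\qquad \partial_v^2h_N(x,x)=2h_N(v,v).
\ee
By Euler's identity, $\partial_a$ multiplies a term of degree $d$ by $d$, and $\partial_a^2$ multiplies it by $d(d-1)$. Hence
\be\label{recover}
F(x,v)=(n+1)\,A_N\cdot v,\qquad
S(x,v)=\left[n(n-1)+2+2(n-1)\right]h_N(v,v)=n(n+1)\,h_N(v,v).
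\ee

\paragraph{\textbf{The bounds}}
We use Kellogg's inequality~\cite{Kellogg}: a real homogeneous polynomial $p$ of degree $n$ on Euclidean space satisfies
\be\nonumber
\max_{|x|=1}|\nabla p|\le n\max_{|x|=1}|p| .
\ee
Applied twice, it gives $|\partial_a\partial_bp(x)|\le n(n-1)\max|p|$ for unit vectors $a,b,x$. For unit vectors $v,w$, the polynomials $A\cdot v$ and $h(v,w)$ are bounded on the unit sphere by $\|A\|$ and $\|h\|$. It follows from~\eqref{FS} that $|F|\le2n\|A\|$ and $|S|\le4n(n-1)\|h\|$ when all arguments are unit vectors. Comparing with~\eqref{recover}, we obtain the first result.

\emph{Let $n\ge2$. In all extended Fermi coordinates whose metric agrees with the normal one along $\C$ up to order $n-1$,}
\be\label{allorders}
\|A^{(n)}\|\ge\frac{n+1}{2n}\,\|A_N^{(n)}\|,\qquad
\|h^{(n)}\|\ge\frac{n+1}{4(n-1)}\,\|h_N^{(n)}\|
\ee
\emph{at every event of $\C$.}

In particular, a nonzero term of the normal metric cannot be cancelled in this way at any order. The case $n=2$ contains the non-cancellation result of~\cite{DA}.

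\paragraph{\textbf{Sharpness}}
Neither constant in~\eqref{allorders} can be increased. Put $z=x_1+\mathrm{i}x_2$ and consider, near $x=0$, the spacetime with $g_{00}=1$ and
\be
A_1=-\operatorname{Im}z^n,\quad A_2=\operatorname{Re}z^n,\qquad h_{11}=-h_{22}=\operatorname{Re}z^n,\quad h_{12}=\operatorname{Im}z^n,
\ee
the other components of $A$ and $h$ being zero. The connection vanishes on the line $x=0$, so these are extended Fermi coordinates for that line.

They also satisfy~\eqref{transf}. Indeed, if the lowest term of $Y-X$ had degree $d+1\le n$, then $F$ and $S$ would vanish at order $d$. By~\eqref{recover} we would have $A_N^{(d)}=0$ and $h_N^{(d)}=0$, and~\eqref{gauge} would force that lowest term to vanish.

Now $\|A\|=\|h\|=1$, while
\be\nonumber
F(e_1,e_2)=2n\operatorname{Re}z^{n-1},\qquad S(e_1,e_2)=-4n(n-1)\operatorname{Re}z^{n-2}.
\ee
Taking $x=e_1$ and $v=e_2$ in~\eqref{recover} shows that both inequalities~\eqref{allorders} are equalities.

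\section{Optimal Fermi coordinates: the second order}\label{s:two}

We now fix an event of $\C$, take $n=2$ and drop the superscript. The quantities to be computed are
\be
\tau_A=\min_\psi\|A_N+\nabla\psi\|,\qquad \tau_h=\min_\xi\|h_N+\nabla\xi+(\nabla\xi)^{\mathsf T}\|,
\ee
where $\psi$ and $\xi$ range over homogeneous cubics. By~\eqref{gauge}, these are the minima over all extended Fermi coordinates, and the two problems are independent. From here on, $(i,j,k)$ is a permutation of $(1,2,3)$ and sums are written explicitly.

\paragraph{\textbf{The temporal part}}
By~\eqref{gauge} this part is the same in all extended Fermi coordinates, as found in~\cite{DA}. There is nothing to minimize.

\paragraph{\textbf{The cross part}}
We assume $R_{0k}=0$ and $B\ne0$. We choose axes in which $B=\diag(b_+,\,b_--b_+,\,-b_-)$, with the eigenvalues in decreasing order. Then $b_\pm>0$ and $\frac12\le b_+/b_-\le2$. By~\eqref{normal}, $A_N$ has the form
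\be\label{Aq}
A=(q_1x_2x_3,\;q_2x_3x_1,\;q_3x_1x_2),
\ee
with $q=q^N=\frac23(b_+-2b_-,\;b_++b_-,\;b_--2b_+)$.

For each matrix $P=\diag(\pm1,\pm1,\pm1)$, the map $A(x)\mapsto(\det P)\,PA(Px)$ preserves the norm, fixes $A_N$ and sends gradients to gradients. Averaging over the eight maps does not increase the norm, and it turns $\psi$ into a multiple of $x_1x_2x_3$. So it suffices to consider~\eqref{Aq} with $q-q^N$ proportional to $(1,1,1)$, that is, with
\be\label{qcon}
q_2-q_1=2b_-,\qquad q_2-q_3=2b_+ .
\ee
Putting $w_i=x_i^2$, we have
\be
\|A\|^2=\max_wQ(q,w),\qquad Q(q,w)=q_1^2w_2w_3+q_2^2w_3w_1+q_3^2w_1w_2,
\ee
where the maximum is over $w_i\ge0$ with $\sum_i w_i=1$.

Suppose first that $\frac12<b_+/b_-<2$. We show in appendix~\ref{ap:triangle} that there is an acute triangle whose angles $\omega_i$ and circumradius $\rho$ satisfy
\be\label{triangle}
\frac1{\cos\omega_2}=\frac1{\cos\omega_1}+\frac1{\cos\omega_3},\qquad
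\rho\,(\sin\omega_2+\sin\omega_1)=b_-,\qquad \rho\,(\sin\omega_2+\sin\omega_3)=b_+ .
\ee
The vector $q^*=2\rho\,(-\sin\omega_1,\sin\omega_2,-\sin\omega_3)$ satisfies~\eqref{qcon}, and the numbers $|q_i^*|$ are the side lengths of the triangle. Let $V_i$ be the vertices, with the circumcentre as origin. Then
\be\label{upperA}
Q(q^*,w)=\sum_{j<k}w_jw_k|V_j-V_k|^2=\rho^2-\Big|\sum_iw_iV_i\Big|^2\le\rho^2 .
\ee
Equality holds at the barycentric coordinates $w^*$ of the circumcentre, which are positive and proportional to $\sin2\omega_i$. The first relation in~\eqref{triangle} says that $\sum_iq_i^*/w_i^*=0$. Therefore the term linear in $\lambda$ vanishes in
\be\label{lowerA}
Q\big(q^*+\lambda(1,1,1),w^*\big)=\rho^2+\lambda^2\,(w_1^*w_2^*+w_2^*w_3^*+w_3^*w_1^*)\ge\rho^2 .
\ee
Together, \eqref{upperA} and~\eqref{lowerA} show that $q^*$ is optimal.

If $b_+=2b_-$, we take $q^*=q^N=(0,2b_-,-2b_-)$, $\rho=b_-$, $V_2=V_3=-V_1$ and $w^*=(\frac12,\frac14,\frac14)$. Equations~\eqref{upperA} and~\eqref{lowerA} still hold. The case $b_-=2b_+$ is symmetric. We have proved the following.

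\emph{Let $R_{0k}=0$. If the eigenvalues of $B$ are distinct, $\tau_A$ is the circumradius $\rho$ defined by~\eqref{triangle}. Otherwise $\tau_A=\min(b_+,b_-)$. The minimum is attained by}
\be\label{psiopt}
\psi=(q_2^*-q_2^N)\,x_1x_2x_3 .
\ee

\paragraph{\textbf{The spatial part}}
Here the curvature is arbitrary. We choose axes in which $K=\diag(K_1,K_2,K_3)$, and put $\kappa=\max_k|K_k|$. In the polynomial $h(x)(v,v)$, let $a_{ij}$ be the coefficient of $x_i^2v_j^2$ and $a_{ii}$ that of $x_i^2v_i^2$. Let $2d_{ij}$ be the coefficient of $x_ix_jv_iv_j$. Then $S(e_i,e_j)=2(a_{ij}+a_{ji}-d_{ij})$. For $h_N$ we have $a_{ij}=-K_k/3$ and $d_{ij}=K_k/3$. Hence, in all extended Fermi coordinates,
\be\label{constraint}
d_{ij}-a_{ij}-a_{ji}=K_k .
\ee

Conversely, every form that contains only these monomials and satisfies~\eqref{constraint} is reached from $h_N$. Substitution in~\eqref{gauge} shows that it is produced by
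\be\label{xi}
\xi_j=\frac{x_j}6\Big[a_{jj}\,x_j^2+\sum_{i\ne j}(3a_{ij}+K_k)\,x_i^2\Big].
\ee

The solution rests on the following criterion. \emph{For $\tau>0$, one has $\tau_h\le\tau$ if and only if there are angles $\theta_1,\theta_2,\theta_3\in[0,\pi/2]$ such that, for each $k$,}
\be\label{criterion}
-2\tau\,(1+\sin\theta_i\sin\theta_j)\;\le\;K_k\;\le\;2\tau\,(1+\cos\theta_i\cos\theta_j).
\ee

We first prove necessity. Let $h$ be any form with $\|h\|\le\tau$ that satisfies~\eqref{constraint}. Evaluating it on basis vectors gives $|a_{ij}|\le\tau$ and $|a_{ii}|\le\tau$, so we can write $a_{ii}=\tau\cos2\theta_i$. The form $\tau|x|^2|v|^2+h(x)(v,v)$ is nonnegative. We restrict $x$ and $v$ to the plane $(i,j)$ and average over the reflection $(x_j,v_j)\mapsto(-x_j,-v_j)$. This leaves
\be\nonumber
2\tau\cos^2\!\theta_i\;x_i^2v_i^2+2\tau\cos^2\!\theta_j\;x_j^2v_j^2+(\tau+a_{ij})x_i^2v_j^2+(\tau+a_{ji})x_j^2v_i^2+2d_{ij}x_ix_jv_iv_j\ge0 .
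\ee
We take $(x_i,x_j)=(1,\lambda)$ and $(v_i,v_j)=(1,-\nu)$ with $\lambda,\nu>0$, and divide by $2\lambda\nu$. The infimum over the independent variables $\lambda\nu$ and $\nu/\lambda$ gives
\be\nonumber
d_{ij}\le2\tau\cos\theta_i\cos\theta_j+\sqrt{(\tau+a_{ij})(\tau+a_{ji})}\le2\tau\cos\theta_i\cos\theta_j+\tau+\tfrac12(a_{ij}+a_{ji}).
\ee
Using~\eqref{constraint} and $a_{ij},a_{ji}\ge-\tau$, we find
\be\nonumber
K_k\le2\tau\cos\theta_i\cos\theta_j+\tau-\tfrac12(a_{ij}+a_{ji})\le2\tau\,(1+\cos\theta_i\cos\theta_j).
\ee
Replacing $h$ by $-h$ changes $K_k$ into $-K_k$ and $\theta_i$ into $\pi/2-\theta_i$. This gives the other inequality.

We now prove sufficiency. Condition~\eqref{criterion} says that
\be\label{sigma}
K_k=\tau\left[\cos(\theta_i+\theta_j)+\sigma_k\big(2+\cos(\theta_i-\theta_j)\big)\right]
\ee
for some $\sigma_k\in[-1,1]$. We define
\be\nonumber
W=\sum_je^{\mathrm{i}\theta_j}x_jv_j,\qquad Z_k=x_i^2v_j^2+x_j^2v_i^2-2\cos(\theta_i-\theta_j)\,x_ix_jv_iv_j .
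\ee
Each $Z_k$ is nonnegative. Expanding $|W|^2$ gives a variant of Lagrange's identity:
\be
|W|^2+Z_1+Z_2+Z_3=|x|^2|v|^2 .
\ee
Consequently the form
\be\label{hopt}
h(x)(v,v)=\tau\Big[\operatorname{Re}W^2-\sum_k\sigma_kZ_k\Big]
\ee
has $\|h\|\le\tau$. Its only coefficients are
\be\label{coeffs}
a_{jj}=\tau\cos2\theta_j,\qquad a_{ij}=-\tau\sigma_k,\qquad d_{ij}=\tau\left[\cos(\theta_i+\theta_j)+\sigma_k\cos(\theta_i-\theta_j)\right].
\ee
By~\eqref{sigma} they satisfy~\eqref{constraint}, so $h$ is produced by~\eqref{xi}. This proves the criterion.

It remains to eliminate the angles. The criterion requires $\tau\ge\kappa/4$, and $\tau_h$ does not change when $K$ is replaced by $-K$. If $K\ge0$, the choice $\theta_i=0$ works for $\tau=\kappa/4$. If $K$ is indefinite, we change its sign and relabel the axes if needed, so that $K_1,K_2\ge0>K_3$. Put
\be
p_k=\max\Big(0,\;\frac{|K_k|}{2\tau}-1\Big).
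\ee
Then~\eqref{criterion} reduces to
\be\nonumber
p_1\le\cos\theta_2\cos\theta_3,\qquad p_2\le\cos\theta_1\cos\theta_3,\qquad p_3\le\sin\theta_1\sin\theta_2 .
\ee
For $\tau\ge\kappa/4$ every $p_k$ is at most $1$. The first two conditions allow the largest value of $\sin\theta_1\sin\theta_2$ when
\be\label{angles}
\theta_3=0,\qquad\cos\theta_2=p_1,\qquad\cos\theta_1=p_2 .
\ee
This gives the complete answer.

\emph{If $K$ is semidefinite, $\tau_h=\kappa/4$. If $K_1,K_2\ge0>K_3$, then $\tau_h$ is the least $\tau\ge\kappa/4$ for which}
\be\label{main}
p_3^2\le(1-p_1^2)(1-p_2^2).
\ee

In vacuum this can be solved in closed form. Let $k_+$ and $-k_-$ be the extreme eigenvalues of $K\ne0$. Up to the sign of $K$, we may assume $K=\diag(k_+,\,k_--k_+,\,-k_-)$ with $k_+\le k_-\le2k_+$. Then $K_2\le\kappa/2$, so $p_2=0$, and~\eqref{main} reads $p_1^2+p_3^2\le1$. Put $u=\sqrt{2k_+k_-}$, which satisfies $u\ge k_-$ and $u>k_+$. For $2\tau=k_++k_--u$ we get
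\be\nonumber
p_1=\frac{u-k_-}{2\tau},\qquad p_3=\frac{u-k_+}{2\tau}>0,\qquad p_1^2+p_3^2=1 .
\ee
In particular $p_3\le1$, so that $\tau\ge\kappa/4$. Any smaller $\tau$ makes $p_1^2+p_3^2$ larger. Therefore, \emph{in vacuum,}
\be\label{vacuum}
\tau_h=\tfrac12\left(k_++k_--\sqrt{2k_+k_-}\right).
\ee

\paragraph{\textbf{The coordinates}}
Optimal Fermi coordinates at the chosen event are given by $Y^0=T+\psi$ and $Y^m=X^m+\xi_m$. Here $\psi$ is given by~\eqref{psiopt} in the eigenframe of $B$, and $\xi$ by~\eqref{xi} and~\eqref{coeffs} in the eigenframe of $K$. In the notation of~\cite{DA}, the free third order functions are
\be
f^\mu{}_{abc}=\left[f^\mu{}_{abc}\right]_N+e_0^\mu\,\partial_a\partial_b\partial_c\psi+\sum_me_m^\mu\,\partial_a\partial_b\partial_c\xi_m .
\ee

When $\psi$ and $\xi$ depend smoothly on $T$, as in the examples below, one coordinate system is optimal all along $\C$. Smoothness may fail, for instance where eigenvalues cross. Even then, for every $\epsilon>0$ there are smooth extended Fermi coordinates with $\|A\|\le\tau_A+\epsilon$ and $\|h\|\le\tau_h+\epsilon$ on the whole of $\C$. Indeed, $\tau_A$ and $\tau_h$ are distances to fixed linear subspaces, so they are continuous in $T$. A pair $(\psi,\xi)$ that is optimal at one event is therefore within $\epsilon$ of the optimum at nearby events. We glue these pairs with a partition of unity in $T$, and the convexity of the norms preserves the bounds.

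\section{Optimal Fermi coordinates and the Fermi normal coordinates}\label{s:cmp}

From~\eqref{normal}, $\|h_N\|=\kappa/3$. We claim that for every curvature tensor
\be\label{range}
\frac{\kappa}{4}\;\le\;\tau_h\;\le\;\frac{\sqrt5-1}{4}\,\kappa\approx0.309\,\kappa .
\ee
Only the upper bound for indefinite $K$ remains to be shown. Let $r=(\sqrt5-1)/2$, so that $r=1-r^2$. For $\tau=r\kappa/2$ every $p_k$ is at most $r$, and so
\be\nonumber
p_3^2\le r^2=(1-r^2)^2\le(1-p_1^2)(1-p_2^2).
\ee
Equality in the upper bound holds for $K=\kappa\diag(1,1,-1)$. Since $(\sqrt5-1)/4<1/3$, \emph{the normal coordinates do not minimize the spatial part unless $K=0$.} This does not conflict with Milnor's theorem, which concerns the distortion over a whole cap, with a free overall scale. Here the metric is fixed on $\C$, and the error is compared with $|x|^2$.

By~\eqref{main}, the lower bound in~\eqref{range} is attained exactly when the eigenvalues of $K$ or of $-K$ lie in $[-\kappa/2,\kappa]$. One may then take all $\theta_i=0$ for that matrix, and~\eqref{xi} becomes a radial rescaling:
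\be\label{rescale}
Y^m=\Big(1\pm\frac{\kappa}{24}|x|^2\Big)X^m ,
\ee
with the upper sign for $K$ and the lower sign for $-K$.

The failure of normal coordinates to be optimal depends on the dimension. The proof of~\eqref{criterion} applies in any number of spatial dimensions, provided the only nonzero spatial curvature components are $K_{ij}=R_{ijij}$ and those related to them by symmetry. In four spatial dimensions, take $K_{12}=K_{34}=\kappa$, $K_{23}=K_{14}=-\kappa$ and $K_{13}=K_{24}=0$. With $p=\max(0,\kappa/2\tau-1)$, the criterion gives $p^4\le\prod_i\cos\theta_i\sin\theta_i\le1/16$. Thus $\tau\ge\kappa/3$, and the normal coordinates are optimal.

For the cross part with $R_{0k}=0$, note that $|x\times Bx|^2$ is the variance of the eigenvalues of $B$ with weights $x_i^2$. This gives $\|A_N\|=(b_++b_-)/3$. The components of $q^N$ add up to zero, whereas those of $q^*$ have a negative sum for a nondegenerate triangle. By~\eqref{lowerA}, \emph{the normal coordinates minimize the cross part if and only if two eigenvalues of $B$ coincide.}

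\section{Examples of optimal Fermi coordinates}\label{s:ex}

\paragraph{\textbf{The Schwarzschild metric}}
Consider the static observer at Schwarzschild radius $R$, with $e_1$ radial, and put $\mu=m/R^3$. Then $B=0$ and $K=\mu\diag(2,-1,-1)$. Formula~\eqref{vacuum} gives $\tau_h=\mu/2$. It is attained by $Y^m=(1+\mu|x|^2/12)X^m$, for which
\be
h(x)(v,v)=\frac\mu6\left[|x|^2|v|^2+2(x\cdot v)^2\right]-\frac13K(x\times v,x\times v).
\ee
The normal coordinates have $\|h\|=2\mu/3$. The diagonal coordinates of~\cite{DA} have $\|h\|=\mu$, so diagonalizing the metric doubles the least possible error.

The method also applies to the coordinate speed of light. For a freely falling nonrotating observer, this speed in the unit direction $v$ is
\be\nonumber
1+A\cdot v-\tfrac12\tilde h(v,v)+\Ol(|x|^3),\qquad \tilde h_{lm}=h_{lm}-E(x,x)\,\delta_{lm}.
\ee
The term $A\cdot v$ is odd in $v$, so it cannot lower the largest deviation from $1$. When $B=0$ we can take $A=0$. In vacuum $\tilde h$ satisfies~\eqref{constraint} with $2K$ in place of $K$, and by~\eqref{xi} the corresponding optimal form~\eqref{hopt} can be reached. In vacuum with $B=0$, the least possible deviation of the speed of light is therefore $\tau_h|x|^2+\Ol(|x|^3)$, with $\tau_h$ given by~\eqref{vacuum}. For radial free fall in the Schwarzschild metric the coefficient is $\mu/2$, against $7\mu/6$ in normal coordinates.

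\paragraph{\textbf{de Sitter metric}}
For a geodesic observer and Hubble constant $H$, we have $B=0$ and $K=H^2\diag(1,1,1)$. The three systems discussed in~\cite{DA} have $\|h\|=H^2/3$, $H^2/2$ and $H^2$. None of them is optimal. The rescaling~\eqref{rescale} gives
\be
h_{lm}=\frac{H^2}4\left(2x_lx_m-|x|^2\delta_{lm}\right),\qquad\|h\|=\tau_h=\frac{H^2}4 .
\ee

\paragraph{\textbf{A plane gravitational wave}}
For a linearly polarized wave travelling along $e_2$, we have $K=k\diag(1,0,-1)$, and $B$ has eigenvalues $k,0,-k$. Formula~\eqref{vacuum} gives
\be
\tau_h=\Big(1-\frac1{\sqrt2}\Big)|k|\approx0.293\,|k|,
\ee
against $|k|/3$ in normal coordinates. No radial rescaling is needed in the construction~\eqref{angles}, which for $k>0$ gives instead $\theta=(\pi/2,\pi/4,0)$ and $\sigma=(1,0,-1)$. With $\chi=\sqrt2-1$, equation~\eqref{xi} becomes
\be
\xi=\frac{(2-\sqrt2)\,k}{12}\Big(-x_1^3-\chi x_1x_2^2,\;\;\chi x_2(x_3^2-x_1^2),\;\;x_3^3+\chi x_3x_2^2\Big).
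\ee
This is linear in $k$, so it remains smooth and optimal as $k(T)$ oscillates through zero.

For the cross part, $b_+=b_-=|k|$ and the triangle~\eqref{triangle} is isosceles. We find
\be
\cos\omega_1=\frac{\sqrt{33}-1}8,\qquad\tau_A=\frac{|k|}{\sin\omega_1+\sin2\omega_1}\approx0.568\,|k|,
\ee
against $2|k|/3$ in normal coordinates.

\section{Conclusion}

The tidal terms of a local frame have a least size, and it can be computed from the curvature. At the second order it is given by~\eqref{main}, \eqref{vacuum} and~\eqref{triangle}, and explicit cubic changes of coordinates attain it. This turns the non-cancellation result of Delva and Angonin into an exact statement of the accuracy with which special relativity can hold near a worldline. It also gives a way to choose among extended Fermi coordinates. Fermi normal coordinates are not the best choice, but by~\eqref{allorders} they are within a factor $4/3$ of the best at the second order. They are within a factor $4$ at every higher order when the lower orders are held fixed.

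Three cases are not settled here. When the observer sees an energy flux, we have for the cross part only the bounds $\frac34\|A_N\|\le\tau_A\le\|A_N\|$. Beyond the second order we have the sharp universal constants, but not the minimum for each given curvature. Finally, our results concern Taylor coefficients on $\C$. Minimizing the error over a laboratory of finite size is a different problem.

\appendix
\section{The radial conditions}\label{ap:radial}

We recall the standard proof of~\eqref{radial}. In normal coordinates the curves $\lambda\mapsto(T,\lambda x)$ are geodesics. With summation over repeated indices,
\be\nonumber
\frac{\dd}{\dd\lambda}\left(g_{\alpha j}x^j\right)=\tfrac12\,g_{jk,\alpha}\,x^jx^k .
\ee
Their tangent vectors have constant norm, which means that $h_N(y)(y,y)=0$ for all $T$ and $y$.

For $\alpha=0$ the right-hand side is therefore zero. Hence $A_N(\lambda x)\cdot x$ keeps its initial value, which is zero. For spatial $\alpha=l$, we differentiate $h_N(y)(y,y)=0$ to get $\partial_lh_N(y)(y,y)=-2\,[h_N(y)y]_l$. The geodesic equation then becomes
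\be\nonumber
\frac{\dd}{\dd\lambda}\left[\lambda\,h_N(\lambda x)\,x\right]=0,
\ee
so that $h_N(x)\,x=0$.

\section{Existence of the triangle}\label{ap:triangle}

Fix $\omega_1\in(0,\pi/2)$ and put $\omega_2=\pi-\omega_1-\omega_3$. The triangle is acute when $\pi/2-\omega_1<\omega_3<\pi/2$. On this interval the function
\be\nonumber
\omega_3\mapsto\frac1{\cos\omega_1}+\frac1{\cos\omega_3}-\frac1{\cos\omega_2}
\ee
has a positive derivative and runs from $-\infty$ to $+\infty$. It therefore has a unique zero, which depends continuously on $\omega_1$.

At this zero, consider the ratio $(\sin\omega_2+\sin\omega_3)/(\sin\omega_2+\sin\omega_1)$. As $\omega_1\to0$, the two other angles tend to $\pi/2$, so the ratio tends to $2$. When $4\cos^2\omega_1+\cos\omega_1=2$, the zero is $\omega_3=\omega_1$ and the ratio equals $1$. By continuity the ratio takes every value in $[1,2)$. Exchanging $\omega_1$ and $\omega_3$ gives every value in $(\frac12,1]$. We choose angles for which it equals $b_+/b_-$, and then choose $\rho$ to satisfy~\eqref{triangle}. This value of $\rho$ is unique, since it equals $\tau_A$.

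\end{document}
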